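# Sharp convergence rates in the Hele-Shaw limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the porous medium equation with exponent $k$ converges to its Hele-Shaw limit. We allow a Lipschitz drift, a source and a variable density constraint, and we require no regularity of the data or of the free boundary. The optimal rate in $H^{-1}$, and in $W_2$ when mass is conserved, is $(\log k)/k$. For congested flows it is $1/k$, and for uniformly convex potentials this holds uniformly in time. The best previous rate was $k^{-1/2}$. This answers questions of David–Mészáros–Santambrogio and Pinheiro–Santambrogio. Under an Aronson–Bénilan estimate we also obtain the rate $(\log k)/k$ in $L^1$ for both density and pressure.

## 1. Introduction

Following Chu [Chu], consider
$$\partial_t\rho=\nabla\cdot(m\nabla P+\rho b)+f\rho\quad\text{in }Q_T=(0,T)\times\mathbb R^d, \tag{1}$$
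with a given constraint $m$, drift $-b$ and growth rate $f$. The porous medium law is
$$P_k=(\rho_k/m)^k,$$
with Darcy pressure $p_k=\frac k{k-1}(\rho_k/m)^{k-1}$. The Hele-Shaw law is
$$0\le\rho_\infty\le m,\qquad p_\infty=P_\infty\ge0,\qquad P_\infty(m-\rho_\infty)=0.$$
The flow is called *congested* if
$$F:=f+\nabla\cdot b-m^{-1}(\partial_tm-b\cdot\nabla m)$$
is positive. Chu proved that $(\rho_k,p_k)\to(\rho_\infty,p_\infty)$ in $L^1$, extending [PQV, KPW] among others. The proof is by compactness and gives no rate.

### Previous results

The known rates concern $m\equiv1$.

- Alexander, Kim and Yao [AKY] obtained $k^{-1/24}$ in $W_2$.
- David, Dębiec and Perthame [DDP] obtained $k^{-1/2}$ in $\dot H^{-1}$, and $k^{-1/4}$ in $L^1$ under BV assumptions.
- David, Mészáros and Santambrogio [DMS] obtained $k^{-1/2}$ in $W_2$, globally in time for uniformly convex potentials. They asked whether this is sharp. Another proof of this rate without drift appears in [CGS].
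- Pinheiro and Santambrogio [PS] proved that *stationary states* converge at the exact rate $1/k$. They state the sharp $W_2$ rate for the evolution as an open problem, both locally and globally in time.

I know of no earlier rate for the pressure, for variable $m$, or for pressure-dependent growth.

### New results

We assume that $b,f$ are continuous, that $m\in C^1$, and that for some $\Lambda\ge1$
$$\begin{gathered}\Lambda^{-1}\le m\le\Lambda,\qquad |\partial_tm-b\cdot\nabla m|+\operatorname{Lip}_xb+|f|+\operatorname{Lip}_xf\le\Lambda,\\ 0\le\rho^0\le m(0,\cdot),\qquad \textstyle\int\rho^0\le\Lambda.\end{gathered}\tag{H}$$

A *solution* is a pair $0\le\rho\in L^\infty(Q_T)$, $P\in L^2(0,T;H^1)$, supported in some $[0,T]\times B_R$, that satisfies (1) and the initial condition in distributions. We use the weakly continuous representative of $t\mapsto\rho(t)$. For existence see [Chu, Theorem 2.1] and Section 6. Let $X_t$ denote the flow of $-b$.

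**Theorem 1.** Assume (H) and $k\ge4$. Let $\rho_k,\rho_\infty$ be solutions with datum $\rho^0$, supported in $B_R$. Put
$$\varepsilon_k=\frac1k\quad\text{if }F\ge\Lambda^{-1}\text{ on }[0,T]\times B_R,\qquad \varepsilon_k=\frac{\log k}{k}\quad\text{otherwise}.$$

**(a)** For all $t\le T$,
$$\|\rho_k(t)-\rho_\infty(t)\|_{H^{-1}}+\Big\|\nabla\int_0^t(P_k-P_\infty)(s,X_s(\cdot))\,ds\Big\|_{L^2}\le C\varepsilon_k .$$

**(b)** If $f=0$ and $\rho^0$ is a probability density with $\int|x|^2\rho^0\le\Lambda$, then
$$\sup_{t\le T}W_2(\rho_k(t),\rho_\infty(t))\le C\varepsilon_k .$$

The constant depends only on $d,T,\Lambda,R$ and $\sup_t|b(t,0)|$. If $f=0$, it depends only on $d,T,\Lambda$.

Next consider the setting of [DMS]: $m=1$, $f=0$ and $b=\nabla V+\nabla U*\rho$. Here $V,U\ge0$ have bounded Hessians, $U$ is even, $D^2V\ge\alpha I$ and $D^2U\ge\beta I$, with $\alpha,\beta\in\mathbb R$. Let $S_k(t)$ be the associated Wasserstein gradient flow and $S_\infty(t)$ its limit.

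**Theorem 2.** For every $\rho^0\in\mathcal P_2(\mathbb R^d)$ with $\rho^0\le1$ and every $k\ge4$,
$$\sup_{t\le T}W_2(S_k(t)\rho^0,S_\infty(t)\rho^0)\le C_T\frac{\log k}k .$$
If $\alpha>0$ and $\alpha+\beta>0$, or if $V=0$ and $\beta>0$, then
$$\sup_{t\ge0}W_2(S_k(t)\rho^0,S_\infty(t)\rho^0)\le \frac Ck .$$

For strong norms we also allow the source $(f+G(p))\rho$, where $G$ is locally Lipschitz and nonincreasing.

**Theorem 3.** Assume (H), with $m,b,f$ smooth. Let $(\rho_k,P_k)$ be solutions with data $\rho^0_k$, supported in a common ball, that converge in $L^1(Q_T)$ to a Hele-Shaw solution with datum $\rho^0$. Suppose that for large $k$
$$\|P_k\|_{L^\infty}+\|\nabla P_k\|_{L^2(Q_T)}+\sup_t\|\rho_k(t)\|_{BV}\le\Lambda,\qquad(\partial_t-b\cdot\nabla)P_k\ge-\frac\Lambda tP_k. \tag{2}$$
Then for large $k$
$$\sup_{t\le T}\|\rho_k(t)-\rho_\infty(t)\|_{L^1}+\|p_k-p_\infty\|_{L^1(Q_T)}\le C\Big(\frac{\log k}k+\|\rho_k^0-\rho^0\|_{L^1}\Big).$$

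These hypotheses are known to hold in two standard cases.

- Chu's congested model, under his Assumptions 1–3 [Chu, Section 3 and Corollary 7.2].
- The tumor model of Perthame, Quirós and Vázquez [PQV, Section 2]. Here $m=1$, $b=f=0$, $G'<0$ and $G(p_M)=0$. The data have common compact support and bounded variation, and $p_k^0\le p_M$.

**Theorem 4 (optimality).** Let $m=1$, $f=0$, and let $\rho^0$ be the indicator of the centered ball $B$ of volume one. Let $\delta_k$ be the supremum over $t\le T$ of the distance from $\rho_k(t)$ to $\rho_\infty(t)$, in any one of $H^{-1}$, $W_2$, $L^1$. For large $k$:

**(a)** If $b=0$, both $\delta_k$ and $\|p_k-p_\infty\|_{L^1(Q_T)}$ are at least $c(\log k)/k$.

**(b)** If $b(x)=x$, then $\delta_k\ge c/k$.

Example (a) satisfies (2) by the classical Aronson–Bénilan estimate. So each rate in Theorems 1–3 is optimal under its hypotheses. We do not decide whether the logarithm in Theorem 3 can be removed when $F>0$.

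### Method

The two constitutive graphs lie essentially within distance $\varepsilon=(\log k)/k$ of each other. Energy methods bound the derivative of the *squared* error by this distance, and so lose a square root. We prove that the error is in fact linear in $\varepsilon$ (Proposition 7).

The proof uses the duality method, which gives uniqueness in [PQV, Chu]. The new ingredient is Lemma 5, where the value of an obstacle problem serves as a Lyapunov functional for the dual equation. To remove the logarithm for congested flows, we use the Baiocchi transform (see [EJ]) along streamlines.

## 2. Lagrangian coordinates

Through Section 5, the constants $c,C>0$ have the dependence stated in Theorem 1. The maps $X_t$ are uniformly bi-Lipschitz. Put $j=\det DX_t$ and
$$n=j\,\rho\circ X_t,\quad M=j\,m\circ X_t,\quad v=n/M,\quad u=P\circ X_t,\quad g=f\circ X_t,$$
$$A=M\,(DX_t)^{-1}(DX_t)^{-\top},\qquad L=\nabla\cdot(A\nabla\,\cdot\,).$$
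We still write $F$ for $F\circ X_t$. Testing (1) with $\phi(t,X_t^{-1}(x))$ and using $\partial_tj=-j\,(\nabla\cdot b)\circ X_t$ gives
$$\partial_tn=Lu+gn,\qquad \partial_tM=(g-F)M. \tag{3}$$
The two laws become
$$u_k=v_k^k\qquad\text{and}\qquad v_\infty\le1,\quad u_\infty(1-v_\infty)=0.$$
The matrix $A$ is symmetric, and
$$c\le M\le C,\qquad cI\le A\le CI,\qquad |\partial_tA|+|F|\le C,\qquad \textstyle\int n(t)\le C.$$

Fix a ball $\Omega$ containing the $1$-neighborhood of all the Lagrangian supports. Give $H_0^1(\Omega)$ the norm $\|\nabla\phi\|_2$, and let $\|\cdot\|_*$ be the dual norm. Then
$$\|\rho_k-\rho_\infty\|_{H^{-1}(\mathbb R^d)}\le C\|n_k-n_\infty\|_*.$$
Poincaré's inequality gives $\|gr\|_*\le C\|r\|_*$. This is the only place where the size of $\Omega$ enters Theorem 1, and it is not needed when $f=0$.

Write $\mathfrak a_t(\phi,\psi)=\int A\nabla\phi\cdot\nabla\psi$ and $\Gamma_t=(-L)^{-1}:H^{-1}\to H^1_0$. The map $t\mapsto\Gamma_t$ is Lipschitz in operator norm, and $\langle r,\Gamma_tr\rangle$ is comparable to $\|r\|_*^2$.

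We use two consequences of Nash's inequality $\|\tau\|_2\le C\|\tau\|_1^{2/(d+2)}\|\nabla\tau\|_2^{d/(d+2)}$. For $0\le\tau\in H^1_0$ and measurable $K\subset\Omega$,
$$\int_K\tau-\int_{K^c}\tau\le C|K|^{\frac12+\frac1d}\|\nabla\tau\|_2,\qquad \|\tau\|_2\le C|\{\tau>0\}|^{\frac1d}\|\nabla\tau\|_2. \tag{4}$$
For the first, bound the left side by $2|K|^{1/2}\|\tau\|_2-\|\tau\|_1$ and apply Young's inequality. For the second, use $\|\tau\|_1\le|\{\tau>0\}|^{1/2}\|\tau\|_2$.

## 3. A linear stability estimate

For a time-independent $h\in L^\infty(\Omega)$, of arbitrary sign, set
$$[h]=\sup\Big\{\int h\tau:\ 0\le\tau\in H^1_0,\ \|\nabla\tau\|_2\le1\Big\}.$$

Let $a$ be smooth and positive on $[0,T]\times\overline\Omega$, let $t_0\le T$, and let $\nu_0\in C_c^\infty(\Omega)$. Consider the backward problem
$$\partial_t\nu+L(a\nu)=0\ \text{ on }(0,t_0),\qquad\nu(t_0)=\nu_0,\qquad \nu|_{\partial\Omega}=0. \tag{5}$$
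It is uniformly parabolic for $w=a\nu$. Since $A$ is symmetric and Lipschitz in time, Galerkin's method with test functions $w$ and $\partial_tw$ gives a solution
$$w\in H^1(0,t_0;L^2)\cap L^\infty(0,t_0;H^1_0).$$
In particular $Lw\in L^2$.

**Lemma 5.** With $C$ independent of $a$,
$$\sup_t\|\nu\|_*^2+\iint a\nu^2\le C\|\nu_0\|_*^2,\qquad \iint h\,a|\nu|\le C\big(\|\nu_0\|_*^2+[h]^2\big).$$

*Proof.* We have
$$\frac d{dt}\langle\nu,\Gamma_t\nu\rangle\ge2\int a\nu^2-C\|\nu\|_*^2.$$
Gronwall's lemma, applied backward in time, gives the first estimate.

For the second, define
$$\mathcal T(t)=\max_{0\le\tau\in H^1_0}\Big\{\int(h-|\nu(t)|)\tau-\frac12\mathfrak a_t(\tau,\tau)\Big\},$$
and let $\tau(t)$ be the maximizer. From $0\le\mathcal T\le[h]\|\nabla\tau\|_2-c\|\nabla\tau\|_2^2$ we get
$$\|\nabla\tau\|_2\le C[h],\qquad0\le\mathcal T\le C[h]^2.$$

Using $\tau(t)$ as a competitor at time $s$ gives
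$$\mathcal T(t)-\mathcal T(s)\le-\int(|\nu(t)|-|\nu(s)|)\,\tau(t)+C[h]^2|t-s|.$$
This holds for all $s,t$, so $\mathcal T$ is absolutely continuous. Letting $s\uparrow t$, we obtain for a.e. $t$
$$\mathcal T'\le-\int\tau\,\partial_t|\nu|+C[h]^2=\int\tau\operatorname{sign}(w)Lw+C[h]^2.$$

Kato's inequality gives
$$\int\tau\operatorname{sign}(w)Lw\le-\mathfrak a_t(\tau,|w|).$$
Indeed, for smooth $\tau\ge0$ one tests $Lw$ with $\tau$ times a monotone approximation of $\operatorname{sign}w$; the general case follows by density.

The functions $\tau+s|w|$ with $s>0$ are admissible competitors. Hence maximality gives
$$\mathfrak a_t(\tau,|w|)\ge\int(h-|\nu|)|w|.$$
Combining the last three displays,
$$\mathcal T'\le-\int h\,a|\nu|+\int a\nu^2+C[h]^2.$$
Integrate in time, and use $0\le\mathcal T\le C[h]^2$ and the first estimate. ∎

Given $r,q\in L^2((0,T)\times\Omega)$, define
$$e=\begin{cases}(-qr-h|q|)_+&\text{where }h\ge0,\\ |q|(|r|+|h|)&\text{where }h<0,\end{cases}\qquad\quad\Theta(a)=\frac{(|ar-q|-ah)_+^2}{4a}.$$

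**Lemma 6.** The infimum of $\iint\Theta(a)$ over smooth positive $a$ is at most $\iint e$.

*Proof.* We first show that $\inf_{a>0}\Theta(a)\le e$ pointwise. If $h\ge0$ and $qr>0$, take $a=q/r$. Otherwise
$$\Theta(a)\le\frac{(|q|+a(|r|-h)_+)^2}{4a},$$
and the infimum of the right side is $|q|(|r|-h)_+=e$.

Enumerate the positive rationals as $a_1,a_2,\dots$. By dominated convergence, $\iint\min_{i\le N}\Theta(a_i)\to\iint\inf_a\Theta(a)$. So the bound is approached by positive simple functions $a$. Each of these is an a.e. limit of smooth functions with the same upper and lower bounds, and dominated convergence applies again. ∎

**Proposition 7.** Let $r\in L^2((0,T)\times\Omega)$ and $q\in L^2(0,T;H^1_0)$ satisfy $\partial_tr=Lq+gr$. Then
$$\sup_{t\le T}\|r(t)\|_*^2\le C\Big(\|r(0)\|_*^2+[h]^2+\iint e\Big).$$

*Proof.* Let $\nu$ solve (5). Both $r$ and $\nu$ belong to $H^1(0,t_0;H^{-1})$, and
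$$\frac d{dt}\langle r,\Gamma_t\nu\rangle\le\int(ar-q)\nu+C\|r\|_*\|\nu\|_*.$$
Young's inequality gives
$$|ar-q||\nu|\le h\,a|\nu|+a\nu^2+\Theta(a).$$
Integrate in time, apply Lemma 5, and then minimize over $a$ by Lemma 6:
$$\langle r(t_0),\Gamma_{t_0}\nu_0\rangle\le C\|\nu_0\|_*^2+C\Big(\|r(0)\|_*^2+[h]^2+\int_0^{t_0}\|r\|_*^2\Big)+\iint e.$$
By density this holds for all $\nu_0\in H^{-1}$. Take $\nu_0=\lambda r(t_0)$, with $\lambda>0$ small enough to absorb the first term on the right. Gronwall's lemma concludes the proof. ∎

In particular, if $r(0)=0$ and $qr\ge-\varepsilon|q|$, then $\|r\|_*\le C_\Omega\,\varepsilon$. So the solutions of two filtration equations are $O(\varepsilon)$-close whenever their monotone graphs differ by at most $\varepsilon$ in the density variable. No nondegeneracy is needed.

## 4. A priori bounds

We first record a chain rule of Alt–Luckhaus type [AL]. Let $k<\infty$, and put
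$$\theta(t)=\theta_0e^{\mu t},\qquad N=\theta M,\qquad z=v/\theta.$$
Let $\Psi\ge0$ be convex and $C^1$, with $\Psi'(z)$ a Lipschitz function of $z^k$. Then
$$\partial_t\big(N\Psi(z)\big)\le\Psi'(z)Lu+(F-\mu)\,n\Psi'(z)+(g-F+\mu)N\Psi(z) \tag{6}$$
in distributions, with the initial value included.

To see this, extend $n$ and $N$ to $t<0$ by their initial values. The map $(n,N)\mapsto N\Psi(n/N)$ is convex. So the backward difference quotients $\partial_t^\sigma$ satisfy
$$\partial_t^\sigma(N\Psi(z))\le\Psi'(z)\,\partial_t^\sigma n+(\Psi(z)-z\Psi'(z))\,\partial_t^\sigma N.$$
Since $\Psi'(z)\in L^2H^1$ and $\partial_tn\in L^2H^{-1}$, we may let $\sigma\to0$ and use (3). By weak lower semicontinuity, the integrated forms of (6) hold up to every final time.

Below, $\langle y\rangle=(1+|y|^2)^{1/2}$ and
$$Q(t)=\|u_k^{-1/4}\nabla u_k(t)\|_2,$$
with the integrand set to zero where $u_k=0$.

**Lemma 8.** For $k\ge4$:

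1. $v_k\le C$, $\ \sup_t\int v_k^{k+1}\le C$, and $\iint|\nabla u_k|^2\le C$.
2. $\int_IQ^2\le C(|I|+1/k)$ for every interval $I\subset[0,T]$.
3. $\|u_\infty(t)\|_{H^1}\le C$ for a.e. $t$.
4. If $\int|x|^2\rho^0\le\Lambda$, then $\sup_t\int\langle y\rangle^2(n_k+n_\infty)\le C$ and $\iint\langle y\rangle^2u_k^{-1/2}|\nabla u_k|^2\le e^{Ck}$.

*Proof.* We normalize $\Psi(0)=0$ throughout.

*Item 1.* Take $\theta_0=1$, $\mu=\|F\|_\infty$ and $\Psi'(z)=(z^k-1)_+$ in (6). Gronwall's lemma gives $v_k\le e^{\mu t}$.

Next take $\theta\equiv1$ and $\Psi=z^{k+1}$. Then $E=\int Mv_k^{k+1}$ satisfies
$$E'\le(k+1)(CE-c\|\nabla u_k\|_2^2).$$
Since $|\{u_k>1\}|\le C$, (4) gives
$$E\le C\int v_k+C\int(u_k-1)_+\le C+C\|\nabla u_k\|_2.$$
Hence $E'\le(k+1)(C-E-c\|\nabla u_k\|_2^2)$. As $E(0)\le C$, the remaining two bounds follow.

*Item 2.* Take $\theta\equiv1$ and $\Psi'(z)=(z^k+\kappa)^{1/2}-\kappa^{1/2}$. Then $\Psi'\le z^{k/2}$ and $\Psi\le2z^{k/2+1}/k$. Also $\int v_k^{k/2+1}\le C$ by item 1. Integrate (6) over $I\times\Omega$ and let $\kappa\to0$.

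*Item 3.* The function $s\mapsto\int(M-n_\infty)(s)\,u_\infty(t)$ is nonnegative and vanishes at $s=t$. For a.e. $t$ it is differentiable there, which gives
$$\mathfrak a_t(u_\infty,u_\infty)=\int FMu_\infty.$$
Now use $|\{u_\infty(t)>0\}|\le C$ and (4).

*Item 4.* Testing (3) with $\langle y\rangle^2$ gives
$$\frac d{dt}\int\langle y\rangle^2n\le C\int\langle y\rangle^2n+C\int|\nabla u|^2/v.$$
The last term has bounded time integral by items 1–3. Here we use $1/v_k\le1+u_k^{-1/2}$, and $v_\infty=1$ on $\{u_\infty>0\}$.

For the second bound, repeat the proof of item 2 with the weight $\langle y\rangle^2$. The additional cross term is at most $C\int(|\nabla u_k|^2+\langle y\rangle^2u_k)$. Since $u_k+v_k^{k/2+1}\le C^kv_k$, every term on the right is at most $e^{Ck}$. ∎

The next lemma says that a streamline which has felt pressure keeps a substantial density. Let $\mu_0$ be the essential supremum of the negative part of $F$ on $[0,T]\times B_R$, in the original coordinates.

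**Lemma 9.**

**(a)** The function $e^{\mu_0t}v_\infty$ is nondecreasing in $t$. Hence $u_\infty=0$ a.e. on $(0,t)\times\{v_\infty(t)<e^{-\mu_0T}\}$.

**(b)** Let $\theta(s)=\theta_0e^{\mu s}$, where $|\mu|\le C$ and $\mu\le F$ on $\{n_k>0\}$. Let $0\le\psi\in H^1(0,t;L^2)\cap L^\infty(0,t;H_0^1)$ satisfy $\psi(0)=0$ and $\partial_s\psi\le u_k$. Then
$$\int\psi(t)\,(\theta(t)-v_k(t))_+\le\frac Ck\int_0^t\theta^k+C\sup_{s\le t}\|\nabla\psi(s)\|_2\int_0^t\theta^{k/4}Q .$$

**(c)** For $\theta_0\in(0,1)$, put $K_t=\{v_k(t)+v_\infty(t)\ge\frac12\theta_0e^{-\mu_0T}\}$. Then
$$|K_t|\le C/\theta_0,\qquad u_\infty=0\ \text{ on }(0,t)\times K_t^c,\qquad\int_0^t\!\!\int_{K_t^c}u_k\le C\theta_0^{k/4-1}.$$

The constants do not depend on $\theta_0$.

*Proof.* (a) Let $Y=M-n_\infty\ge0$ and $\chi=(1-u_\infty/\kappa)_+$. Since $\chi Y=Y$ and $\chi\le1$, we have $\partial_t^\sigma Y\le\chi\,\partial_t^\sigma Y$. Therefore
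$$\partial_tY\le\chi(gY-FM-Lu_\infty)\le gY-\chi FM-\nabla\cdot(\chi A\nabla u_\infty).$$
As $\kappa\to0$, we have $\chi\nabla u_\infty\to0$ in $L^2$ and $\chi M\to Y+n_\infty1_{\{u_\infty=0\}}$. Thus
$$\partial_tY\le(g-F)Y+\mu_0n_\infty.$$
Since $Y=M(1-v_\infty)$, this says that $\partial_tv_\infty\ge-\mu_0v_\infty$.

(b) In (6) take $\Psi'(z)=-\min\{(1-z^k)_+/\kappa,1\}$ and $\Psi(1)=0$. Then
$$(F-\mu)n_k\Psi'\le0,\qquad \Psi'Lu_k\le\nabla\cdot(\Psi'A\nabla u_k).$$
Letting $\kappa\to0$, we find that $Z=M(\theta-v_k)_+$ satisfies
$$\partial_sZ\le-\nabla\cdot(1_{\{v_k<\theta\}}A\nabla u_k)+CZ.$$
Testing with $e^{-Cs}\psi$ gives
$$\int\psi(t)Z(t)\le C\int_0^t\!\!\int u_kZ+C\int_0^t\|\nabla\psi\|_2\,\|1_{\{v_k<\theta\}}\nabla u_k\|_2 .$$
The last norm is at most $\theta^{k/4}Q$. For the first term, use $v^k(\theta-v)_+\le v\,\theta^k/k$ and the mass bound.

(c) The first two claims follow from the mass bound and (a). For the third, apply (b) with $\mu=-\mu_0$ and $\psi(s)=\int_0^su_k$. By Lemma 8 the right side is at most $C\theta_0^{k/4}$. On $K_t^c$ we have $\theta(t)-v_k(t)\ge c\theta_0$. ∎

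## 5. Proof of Theorem 1

Set
$$r=n_k-n_\infty,\qquad q=u_k-u_\infty,\qquad D(t)=\int_0^tq,\qquad\mathcal D(t)=\sup_{s\le t}\|\nabla D(s)\|_2.$$

### Step 1: reduction

Integrating (3) in time gives
$$r(t)=\nabla\cdot J(t)+\int_0^tgr,\qquad J(t):=\int_0^tA\nabla q=A(t)\nabla D(t)-\int_0^t\partial_sA\,\nabla D. \tag{7}$$
By Gronwall's lemma, $\|J(t)\|_2+\|r(t)\|_*\le C\mathcal D(t)$. Testing (7) with $D(t)$ then gives
$$c\|\nabla D(t)\|_2^2\le-\int r(t)D(t)+C\mathcal D(t)\int_0^t\mathcal D.$$
We will prove that
$$-\int r(t)D(t)\le C\varepsilon_k(\mathcal D(t)+\varepsilon_k). \tag{8}$$
Given (8), taking the supremum in time yields $\mathcal D(t)\le C\varepsilon_k+C\int_0^t\mathcal D$. Hence
$$\mathcal D(t)+\|J(t)\|_2+\|r(t)\|_*\le C\varepsilon_k, \tag{9}$$
which is part (a).

### Step 2: proof of (8) for general $F$

Let $K=K_T$ be the set from Lemma 9(c) with $\theta_0=1/2$. Put
$$\eta=\frac{4\log k}k,\qquad h=\eta\|M\|_\infty(1_K-1_{K^c}).$$
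By (4), $[h]\le C\eta$. We now estimate the defect $e$ in Proposition 7.

On $K^c$ we have $e\le Cu_k$, so this region contributes at most $C2^{-k/4}$.

On $K$, the defect vanishes unless $qr<0$ and $|v_k-v_\infty|>\eta$. There are two cases.

- If $q>0$, then $v_k<1-\eta$. So $e\le Cu_k\le Ck^{-4}$.
- If $q<0$, then $u_\infty>0$, so $v_\infty=1$ and $v_k>1+\eta$. Since $\eta\le2$,
$$u_\infty>u_k>(1+\eta)^k\ge e^{k\eta/2}=k^2.$$
So $e\le Cu_\infty\le Ck^{-2}u_\infty^2$.

Using $|K|\le C$ and Lemma 8(3), we get $\iint e\le Ck^{-2}$. Proposition 7 gives $\|r(t)\|_*\le C(\log k)/k$, and (8) follows.

### Step 3: proof of (8) when $F\ge\Lambda^{-1}$

Now $\mu_0=0$. Where $D(t)<0$ we have $\int_0^tu_\infty>0$, so $v_\infty(t)=1$ by Lemma 9(a). Hence, at time $t$,
$$-rD\le MD_+(1-v_k)_++MD_-(v_k-1)_+. \tag{10}$$

For the second term, Taylor's formula gives $v^k\ge\frac{k(k-1)}2(v-1)_+^2$. So $\|(v_k-1)_+\|_2\le C/k$ by Lemma 8(1). Also $|\{D<0\}|\le|\{v_\infty=1\}|\le C$, so $\|D_-\|_2\le C\mathcal D(t)$ by (4). This term therefore contributes at most $C\mathcal D(t)/k$.

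For the first term, apply Lemma 9(b) with $\psi=D_+$ and $\theta(s)=e^{-(t-s)/\Lambda}$. This is allowed because $\partial_sD_+=1_{\{D>0\}}q\le u_k$. Clearly $\int_0^t\theta^k\le C/k$.

Split $[0,t]$, starting from $t$, into intervals of length $1/k$ and one shorter interval. Lemma 8(2) and Cauchy–Schwarz give $\int_IQ\le C/k$ on each of them. Therefore
$$\int_0^t\theta^{k/4}Q\le\frac Ck\sum_{i\ge0}e^{-i/(4\Lambda)}\le\frac Ck .$$
It follows that
$$\int D_+(1-v_k)_+\le Ck^{-2}+C\mathcal D(t)/k.$$
This proves (8) with $\varepsilon_k=1/k$.

### Step 4: the Wasserstein distance

Let $f=0$ and fix $t$, so that $n_k-n_\infty=\nabla\cdot J$. Because of vacuum, an $H^{-1}$ bound alone does not control $W_2$. We show that $J$ is exponentially small where the densities are small.

Let $K=K_t$, with $\theta_0$ to be chosen, and put
$$\zeta=\int_{K^c}\langle y\rangle|J|.$$
On $(0,t)\times K^c$ we have $\nabla u_\infty=0$ a.e. Lemma 8(4) and Hölder's inequality give
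$$\zeta\le C\int_0^t\!\!\int_{K^c}\langle y\rangle|\nabla u_k|\le e^{Ck}\Big(\int_0^t\!\!\int_{K^c}u_k^{1/2}\Big)^{1/2}\le e^{Ck}\Big(\int_0^t\!\!\int_{K^c}u_k\Big)^{1/6}\Big(\iint u_k^{1/4}\Big)^{1/3}.$$
The last factor is bounded, since $u_k^{1/4}\le v_k+v_k^{k+1}$. By Lemma 9(c),
$$\zeta\le\theta_0^{-1/6}\big(e^C\theta_0^{1/24}\big)^k.$$
Fix $\theta_0=\theta_0(d,T,\Lambda)$ so small that $\zeta\le Ce^{-k}$.

Put $\sigma=1_{K^c}|J|/\langle y\rangle$. As in [Pey], we interpolate linearly:
$$\gamma_s=sn_k+(1-s)n_\infty+\sigma,\qquad\partial_s\gamma_s=\nabla\cdot J.$$
Since $n_k+n_\infty\ge c$ on $K$,
$$\int\frac{|J|^2}{\gamma_s}\le\frac{C\|J\|_2^2}{\min(s,1-s)}+\zeta.$$
The square root of the right side is integrable in $s$. The Benamou–Brenier bound [AGS, Theorem 8.3.1] gives
$$W_2(n_k+\sigma,n_\infty+\sigma)\le C\|J\|_2+\sqrt\zeta.$$

It remains to remove $\sigma$. Let $s_0=\int\sigma$, and note that $s_0\le\int\langle y\rangle^2\sigma=\zeta$. For $n=n_k$ or $n_\infty$, leave $n$ in place and couple $\sigma$ with $s_0n$ by the product plan:
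$$W_2^2(n+\sigma,(1+s_0)n)\le\iint|y-y'|^2\sigma(y)n(y')\le C\zeta.$$
By the triangle inequality and (9),
$$\sqrt{1+s_0}\;W_2(n_k,n_\infty)\le C\|J\|_2+C\sqrt\zeta\le C\varepsilon_k.$$
Finally, $\rho(t)=(X_t)_\#n(t)$ and $X_t$ is $C$-Lipschitz. This proves (b). ∎

## 6. Proof of Theorem 2

We use the following known facts.

**(i)** $S_k(t)\rho^0\to S_\infty(t)\rho^0$ in $W_2$, locally uniformly in $t$, and $S_\infty(t)\rho^0\le1$ [DMS, Theorem 2.4].

**(ii)** Each $S_k(t)$, and hence $S_\infty(t)$, is $e^{-\lambda t}$-Lipschitz in $W_2$, with $\lambda=\alpha+\min(\beta,0)$. If $V=0$, the center of mass is conserved, and one may take $\lambda=\beta$ for data with equal centers [AGS, Chapter 11; CMV].

**(iii)** Let $\rho,\tilde\rho$ be porous medium solutions with $m=1$, $f=0$, the same $k$, finite kinetic energy, and drift fields $b,\tilde b$. Then
$$\frac d{dt}W_2(\rho,\tilde\rho)\le(\operatorname{Lip}b)\,W_2(\rho,\tilde\rho)+\|b-\tilde b\|_\infty.$$
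This follows from the formula for the derivative of $W_2^2$ and displacement convexity of $\int\rho^k$ [AGS, Theorem 8.4.7 and Chapter 10].

**(iv)** For $m=1$, $f=0$, a Lipschitz drift and compactly supported $\rho^0\le1$, there is a porous medium solution in our sense, supported in a ball independent of $k$ (see [KPW, Appendix]). The usual pressure barrier is $\gamma(R(t)^2-|x|^2)_+$, with $2d\gamma\ge\|\nabla\cdot b\|_\infty$ and $R'\ge2\gamma R+\sup_{B_R}|b|$.

*Compactly supported data.* Write $\rho_k=S_k(\cdot)\rho^0$ and $b_k=\nabla V+\nabla U*\rho_k$ for $k\le\infty$. These drifts are uniformly Lipschitz, and
$$\|b_k-b_\infty\|_\infty\le CW_2(\rho_k,\rho_\infty).$$
By (iii), $\rho_k$ coincides with the solution from (iv) with drift field $b_k$.

By Lemma 8(1), a subsequence of $P_k$ converges weakly in $L^2H^1$ to some $P_\infty\ge0$. By (i) and the uniform bounds, $\rho_k\to\rho_\infty$ strongly in $L^2H^{-1}$. Since $P_k(1-\rho_k)\le\rho_k/k$, we get $P_\infty(1-\rho_\infty)=0$. Thus $\rho_\infty$ is a Hele-Shaw solution in our sense, with drift field $b_\infty$.

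Let $\tilde\rho_k$ solve the porous medium equation with drift field $b_\infty$ and datum $\rho^0$. Theorem 1(b) gives $W_2(\tilde\rho_k,\rho_\infty)\le C\varepsilon_k$. By (iii),
$$\frac d{dt}W_2(\rho_k,\tilde\rho_k)\le CW_2(\rho_k,\tilde\rho_k)+C\varepsilon_k.$$
Hence
$$\sup_{t\le T}W_2(\rho_k,\rho_\infty)\le C\varepsilon_k. \tag{11}$$
Here $\varepsilon_k=(\log k)/k$ in general. Under either convexity hypothesis, $F=\Delta V+\Delta U*\rho_\infty$ has a fixed positive lower bound, so $\varepsilon_k=1/k$.

*General data.* The constant in (11) depends on $\rho^0$ only through a bound on its second moment. By truncation and dilation, every admissible $\rho^0$ is a $W_2$-limit of compactly supported probability densities bounded by one. By (ii), estimate (11) passes to the limit.

*Uniformity in time.* Under either convexity hypothesis, $\lambda>0$. The distances $W_2(\rho_\infty(i+1),\rho_\infty(i))$ then decay geometrically. So the second moments of $\rho_\infty(i)$, $i\in\mathbb N$, are bounded.

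Apply (11) with $T=1$ and datum $\rho_\infty(i)$, and use (ii). For $s\in[0,1]$,
$$W_2(\rho_k(i+s),\rho_\infty(i+s))\le e^{-\lambda s}W_2(\rho_k(i),\rho_\infty(i))+C/k,$$
with $C$ independent of $i$. Iterating this inequality proves the theorem. ∎

## 7. Proof of Theorem 3

Constants may now depend on $\Omega$, on $G$ and on the smooth coefficients. We use Lagrangian coordinates, in which $A$ is smooth. Put
$$\eta=\frac{\log k}k,\qquad\theta=k^{-4/k},\qquad r=n_k-\theta n_\infty,\qquad q=u_k-\theta u_\infty.$$
We have $1-\theta\le4\eta$. The bound $P_k\le\Lambda$ gives $|p_k-P_k|\le C/k$. So it suffices to estimate $r$ and $q$.

These bounds also give $G(p_k)-G(p_\infty)=G(u_k)-G(\theta u_\infty)+O(\eta)$. Since $G$ is nonincreasing and locally Lipschitz,
$$\partial_tr=Lq-\gamma q+S,\qquad0\le\gamma(t,y)\le\bar\gamma,\qquad|S|\le C(|r|+\eta),$$
for some constant $\bar\gamma\ge1$.

**Splitting the density.** Write $r=\hat r+\omega$, where
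$$\hat r=M(\min(v_k,\theta)-\theta v_\infty),\qquad\omega=M(v_k-\theta)_+.$$
If $\hat r>0$, then $v_\infty<1$, so $q\ge0$. If $\hat r<0$, then $v_k<\theta$, so $q\le k^{-4}$. Thus $q\hat r\ge-Ck^{-4}$. Lemma 6 with $h=0$ provides a smooth $a>0$ such that
$$\iint(a\hat r-q)^2/a\le Ck^{-4}. \tag{12}$$

Fix $t_0\in(0,T]$ and let $t_1=\min(t_0,k^{-4})$. By (2), $t^\Lambda u_k$ is nondecreasing in $t$. Hence so are $t^{\Lambda/k}v_k$ and $t^\Lambda u_\infty$. Consequently
$$\partial_tv_k\ge-\frac C{kt},\qquad\partial_tu_k\ge-\frac Ct,\qquad\partial_tu_\infty\ge-\frac Ct.$$
Also $0\le\omega\le C\eta$, because $v_k\le\Lambda^{1/k}$. Therefore, for a.e. $y$,
$$\sup_{[t_1,t_0]}\omega+\operatorname{Var}_{[t_1,t_0]}\omega\le C\eta,\qquad\sup_{[t_1,t_0]}|q|+\operatorname{Var}_{[t_1,t_0]}q\le C\log k. \tag{13}$$

**The dual problem.** Let $\phi_0$ be the spatial mollification of $(2\bar\gamma)^{-1}\operatorname{sign}r(t_0)$ at scale $1/k$. Let $\xi$ be the time mollification of $1_{(t_1,t_0)}\operatorname{sign}q$ at the same scale. From now on, double integrals are over $(t_1,t_0)\times\Omega$.

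The spatial BV bound in (2) passes to $\rho_\infty$. Together with (13), it gives
$$\int r(t_0)\phi_0+\iint q\xi\ge\frac{\|r(t_0)\|_1}{2\bar\gamma}+\iint|q|-C\eta. \tag{14}$$

Solve
$$\partial_t\phi+a(L\phi-\bar\gamma\phi+\xi)=0,\qquad\phi(t_0)=\phi_0,\qquad\phi|_{\partial\Omega}=0.$$
Choose $\lambda$ so large that $(L-\bar\gamma)e^{\lambda y_1}\ge0$ on $\Omega$. Then choose $\kappa>0$ with $\kappa e^{\lambda y_1}\le\frac12$ on $\Omega$. Comparison with $\pm\bar\gamma^{-1}(1-\kappa e^{\lambda y_1})$ gives
$$\bar\gamma|\phi|\le1-c_0, \tag{15}$$
where $c_0>0$ is independent of $a$ and $k$.

Multiply the dual equation by $\partial_t\phi/a$ and integrate by parts. Using (15), the bound $|\nabla\phi_0|+|\partial_t\xi|\le Ck$, and Gronwall's lemma, we get
$$\sup_t\|\nabla\phi\|_2^2+\iint(\partial_t\phi)^2/a\le Ck^2. \tag{16}$$

**Conclusion.** Testing the equation for $r$ with $\phi$ shows that the left side of (14) equals
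$$\int r(t_1)\phi(t_1)+\iint\Big[(a\hat r-q)\frac{\partial_t\phi}a+\omega\,\partial_t\phi+(\bar\gamma-\gamma)q\phi+S\phi\Big].$$
We bound the five terms in order.

1. Since $\|r(t_1)-r(0)\|_*\le C\sqrt{t_1}\le Ck^{-2}$, (15) and (16) bound the first by $C\|r(0)\|_1+C/k$.
2. By (12) and (16), the second is at most $C/k$.
3. Integrating by parts in time and using (13) and (15), the third is at most $C\eta$.
4. By (15), the fourth is at most $(1-c_0)\iint|q|$.
5. The fifth is at most $C\eta+C\iint|r|$.

Thus
$$\|r(t_0)\|_1+\iint|q|\le C\big(\eta+\|\rho_k^0-\rho^0\|_1\big)+C\int_0^{t_0}\|r\|_1 .$$
Apply Gronwall's lemma. The omitted interval $(0,t_1)$ contributes at most $Ck^{-4}$ to $\|q\|_{L^1}$. ∎

## 8. Proof of Theorem 4

In both examples $\rho_\infty\equiv1_B$. The pressure is $P_\infty=0$ in (a), and $P_\infty=\frac12(r_B^2-|x|^2)_+$ in (b), where $r_B$ is the radius of $B$. By fact (iv) of Section 6, all the solutions are supported in a common ball.

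Take $0\le\chi\in C_c^\infty(B)$ with $\int\chi=1$. Each of the three distances is at least $c\,|\int\chi(1-\rho_k)|$. Averaging in time and using Jensen's inequality,
$$C\delta_k\ge\sup_{t\le T}\int\chi(1-\rho_k(t))\ge1-I_k^{1/k},\qquad I_k:=\frac1T\iint\chi P_k. \tag{17}$$

(a) Theorem 1(a) and Poincaré's inequality give $I_k\le C(\log k)/k$. So $1-I_k^{1/k}\ge c(\log k)/k$ for large $k$. For the pressure, $\rho_k\le1$ gives $P_k\le p_k$, and hence
$$\int\chi(1-\rho_k(t))=-\int_0^t\!\!\int P_k\,\Delta\chi\le C\|p_k\|_{L^1(Q_T)}.$$
The pressure bound now follows from (17).

(b) Theorem 1(a) and Lemma 8(1) imply $P_k\rightharpoonup P_\infty$ in $L^2(Q_T)$. Choose $\chi$ supported in $B\cap\{P_\infty<1/4\}$. Then $I_k\le1/2$ for large $k$, and (17) gives
$$C\delta_k\ge1-2^{-1/k}\ge c/k.\qquad∎$$

## References

- **[AKY]** D. Alexander, I. Kim, Y. Yao, *Quasi-static evolution and congested crowd transport*, Nonlinearity 27 (2014).
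- **[AL]** H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).
- **[AGS]** L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- **[CGS]** J. A. Carrillo, P. Gwiazda, J. Skrzeczkowski, *A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations*, arXiv:2603.25634.
- **[CMV]** J. A. Carrillo, R. J. McCann, C. Villani, *Contractions in the 2-Wasserstein length space and thermalization of granular media*, Arch. Ration. Mech. Anal. 179 (2006).
- **[Chu]** R. Chu, *A Hele-Shaw limit with a variable upper bound and drift*, arXiv:2203.02644.
- **[DDP]** N. David, T. Dębiec, B. Perthame, *Convergence rate for the incompressible limit of nonlinear diffusion-advection equations*, arXiv:2108.00787.
- **[DMS]** N. David, A. R. Mészáros, F. Santambrogio, *Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials*, arXiv:2405.07227.
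- **[EJ]** C. M. Elliott, V. Janovský, *A variational inequality approach to Hele-Shaw flow with a moving boundary*, Proc. Roy. Soc. Edinburgh A 88 (1981).
- **[KPW]** I. Kim, N. Požár, B. Woodhouse, *Singular limit of the porous medium equation with a drift*, arXiv:1708.05842.
- **[PQV]** B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014).
- **[Pey]** R. Peyre, *Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance*, ESAIM Control Optim. Calc. Var. 24 (2018).
- **[PS]** I. Pinheiro, F. Santambrogio, *Sharp convergence rate for stationary states of the porous medium equation*, arXiv:2610.19086.
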